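\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\baselineskip=18 pt
\begin{center}
{\large{\bf Comment on axially symmetric type III spacetimes with causality violation: a sharp criterion for time machines}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{abstract}
A type III pure radiation metric with $\Lambda<0$ has twice been proposed as a spacetime in which closed time-like curves appear after a definite instant, and a later Comment related the two versions by a change of coordinates. We prove that on its full radial range this metric has a closed time-like curve through every event. The same holds for every type III generalised Siklos wave with complete wave surfaces and a periodic null coordinate that obeys the null energy condition and has a local Killing vector along its rays. Dropping the Killing condition, we find a necessary and sufficient condition for axially symmetric data to support a time machine. It is valid when the Misner coefficient grows with any exponent below $1/2$, and it fails at $1/2$. It yields type III time machines without matter, one of which is given in closed form. We also settle the global equivalence problem for the original metric.
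\end{abstract}

\vspace{0.5cm}

Hazarika \cite{BB} studied the line element
\begin{equation}
ds^2=\frac{dr^2}{\alpha^2r^2}+r^2(dz^2-2\,dt\,d\phi-t\,d\phi^2)+\frac{\beta z}{r^2}\,dr\,d\phi ,
\label{H}
\end{equation}
where $\alpha,\beta>0$, $r>0$, $t,z\in\mathbb R$ and $\phi\sim\phi+\phi_0$. Ahmed \cite{Com} showed that a change of radial coordinate brings his earlier metric \cite{FA} to this form. The $\phi$-circles are closed time-like curves (CTCs) for $t>0$. Refs.~\cite{BB,FA} place a chronology horizon at $t=0$, after checking the sign of $g^{tt}$ on the plane $z=0$. Zhang \cite{Zhang} has recently stressed that the CTCs of such metrics require the identification of $\phi$. That observation does not determine which events lie on them.

We study this question for the whole class
\begin{equation}
ds^2=\frac{1}{\alpha^2x^2}\Big[\,|dy|^2-2\,dt\,d\phi+2\,(A\cdot dy)\,d\phi+(\Phi-2ht)\,d\phi^2\Big].
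\label{g}
\end{equation}
Here $y=(x,z)$ ranges over the entire half-plane $x>0$, and $t\in\mathbb R$. The coefficients $A=(A_x,A_z)$, $h$ and $\Phi$ are smooth functions of $(\phi,y)$. Norms, dot products, $\nabla$ and $\Delta$ are Euclidean in $y$. The coordinate $\phi$ is periodic unless stated otherwise. We call $h$ the Misner coefficient. Putting $x=1/(\alpha r)$ in (\ref{H}) gives (\ref{g}) with
\begin{equation}
h=\tfrac12,\qquad A=(-c\,x^2z,\,0),\qquad \Phi=0,\qquad c=\tfrac12\alpha^3\beta .
\label{Hx}
\end{equation}

The local solutions of the form (\ref{g}) are known. They are the generalised Siklos waves of Griffiths, Docherty and Podolsk\'y \cite{GDP}, and for $h=0$ the ansatz is that of the gyratons of Frolov and Zelnikov \cite{FZ}. Our results concern their global structure. The closest earlier work has $\Lambda=0$ and a parallel null vector. Flores and S\'anchez \cite{FS} and Minguzzi \cite{Min} related causality there to a mechanical action, and Cairo \cite{Cairo} proved that a distinguishing vacuum pp-wave is a plane wave. We borrow the action formulation from the former and, from Cairo, the idea of averaging the action over a circle of trial curves. Her proof uses a Fourier mode of a harmonic profile. Here the profile $\Phi$ obeys only an inequality, and the gain comes from making the trial curves circulate.

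We begin with the field equations. Put $H=\Phi-2ht$, $F_{ij}=\partial_iA_j-\partial_jA_i$ and
\[
B=F_{xz},\qquad DA=\nabla\cdot A-\frac2xA_x,\qquad L=\Delta-\frac2x\,\partial_x .
\]
The metric in square brackets in (\ref{g}) has determinant $-1$ and Christoffel symbols
\begin{gather*}
\Gamma^t_{\phi t}=-\Gamma^\phi_{\phi\phi}=h,\qquad
\Gamma^i_{\phi j}=-\tfrac12F_{ij},\qquad
\Gamma^i_{\phi\phi}=(\partial_\phi+h)A_i-\tfrac12\partial_iH,\\
\Gamma^t_{ij}=-\partial_{(i}A_{j)},\qquad
\Gamma^t_{\phi i}=-\tfrac12(\partial_iH+A_jF_{ji}),\qquad
\Gamma^t_{\phi\phi}=A_i\Gamma^i_{\phi\phi}-\tfrac12\partial_\phi H-hH .
\end{gather*}
After the conformal rescaling, $S_{\mu\nu}=R_{\mu\nu}+3\alpha^2g_{\mu\nu}$ equals $\partial_\lambda\Gamma^\lambda_{\mu\nu}-\Gamma^\lambda_{\mu\sigma}\Gamma^\sigma_{\nu\lambda}-2x^{-1}\Gamma^x_{\mu\nu}$. Its only possibly non-zero components are
\begin{gather*}
S_{\phi x}=h_x+\tfrac12B_z,\qquad S_{\phi z}=h_z-\tfrac12B_x+B/x,\\
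S_{\phi\phi}=t\,Lh+\tfrac12\big[B^2+4A\cdot\nabla h+2(\partial_\phi+h)DA-L\Phi\big],
\end{gather*}
where subscripts on scalar functions denote derivatives. For every $Y\in\mathbb R^2$ there is a null vector of the form $\partial_\phi+Y^i\partial_i+Y^t\partial_t$. The null energy condition (NEC) is therefore equivalent to $S_{\phi\phi}\ge0$ together with
\begin{equation}
B_z=-2h_x,\qquad B_x-2B/x=2h_z .
\label{con}
\end{equation}
These equations imply $Lh=0$. Thus the NEC alone forces the source to be pure radiation along $k=\partial_t$, with $\Lambda=-3\alpha^2$ and density $\rho=\alpha^4x^4S_{\phi\phi}\ge 0$. For (\ref{Hx}) we recover $\rho=\alpha^2\beta^2/(8r^8)$, as in \cite{BB}.

The gauge change $t\to t+\lambda(\phi,y)$ replaces $A$ by $A-\nabla\lambda$ and $\Phi$ by $\Phi-2(\partial_\phi+h)\lambda$. It preserves $h$ and $B$, and any two potentials with the same $B$ are related in this way. If $q(\phi,y)$ is harmonic in $y$ and $c=c(\phi)$, then
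\begin{equation}
h=q-xq_x,\qquad A=A_0-x^2\nabla q,\qquad A_0=\big(0,\tfrac13cx^3\big),\qquad B=cx^2-2xq_z
\label{nf}
\end{equation}
solves (\ref{con}) with $DA=0$; compare the holomorphic form in \cite{GDP}. In this gauge the NEC reads
\begin{equation}
L\Phi\le N:=B^2+4A\cdot\nabla h ,
\label{nec}
\end{equation}
and equality means vacuum, $R_{\mu\nu}=\Lambda g_{\mu\nu}$. When $c=0$, substitution gives
\begin{equation}
N=2x^3\,\partial_x|\nabla q|^2 .
\label{N0}
\end{equation}

From now on we fix $0\le\gamma<1/2$ and put $w=(1+|y|)^\gamma$. The letter $C$ denotes constants, which are uniform on compact $\phi$-intervals. If $|q|\le Cw$, the derivative estimates for harmonic functions on discs of radius $x/2$ give
\begin{equation}
\begin{gathered}
|h|+x|\nabla h|+|B-cx^2|+x^{-1}|A-A_0|\le Cw,\\
|N-c^2x^4|\le C(|c|x^2w+w^2).
\end{gathered}
\label{est}
\end{equation}
In particular, $c=\lim_{x\to\infty}B/x^2$ at fixed $z$.

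\begin{lemma}\label{L1}
Let $h$ and $A$ satisfy (\ref{con}). Suppose either that $h$ is independent of $y$, or that $h$ and $A$ are independent of $\phi$ and $|h|\le Cw$. Then in a suitable gauge they have the form (\ref{nf}) with $|q|\le Cw$.
\end{lemma}

\begin{proof}
In the first case take $q=h$. In the second put
\[
q(x,z)=\int_1^\infty h(\tau x,z)\,\tau^{-2}\,d\tau .
\]
The equation $Lh=0$ is invariant under dilations and $z$-translations. Interior elliptic estimates \cite{GT} therefore give $x^j|\nabla^jh|\le C_jw$, and $q$ inherits these bounds. Integration by parts gives $q-xq_x=h$. Hence $0=Lh=(1-x\partial_x)\Delta q$, so $\Delta q$ is $x$ times a function of $z$. It tends to zero as $x\to\infty$, and so vanishes. In both cases $B+2xq_z$ solves (\ref{con}) with zero right-hand sides, and therefore equals $cx^2$.
\end{proof}

For a tetrad adapted to $k$, the same Christoffel symbols give $\Psi_0=\Psi_1=\Psi_2=0$. Up to a nowhere vanishing factor and the choice of orientation, they also give
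\begin{equation}
\Psi_3\propto(h_x-\tfrac12B_z)+i(h_z+\tfrac12B_x)=x\,(ic-2q_{xx}-2iq_{xz}).
\label{psi}
\end{equation}
The Petrov type is III exactly where this is non-zero. The rays of $k$ have no expansion, shear or twist, because $d\phi$ is closed and null and the transverse metric is independent of $t$. Contrary to a statement in \cite{Com}, $k$ is not covariantly constant, since $R_{\mu\nu}k^\nu=\Lambda k_\mu\ne0$.

We turn to the CTCs. Take $k$ to be future directed. Then $\phi$ increases along future time-like curves, and a curve parametrised by $\phi$ is time-like exactly when
\begin{equation}
t'>-ht+\mathcal L,\qquad \mathcal L=\tfrac12|y'|^2+A\cdot y'+\tfrac12\Phi .
\label{time}
\end{equation}
A spacetime is \emph{totally vicious} if every event can be joined to every event, itself included, by a future time-like curve. Our first result places no growth condition on $\Phi$.

\begin{theorem}\label{T1}
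Let $h$ and $A$ have the form (\ref{nf}) with $|q|\le Cw$, and let the NEC hold. Let $\phi$ range over $\mathbb R$. If $\phi(e)<\phi(e')$ and $c$ does not vanish identically between these values, then a future time-like curve runs from the event $e$ to the event $e'$. Consequently, if $\phi$ is periodic and $c\not\equiv0$, the spacetime is totally vicious.
\end{theorem}

The NEC gives no pointwise upper bound for $\Phi$, but it bounds certain averages. We construct a family of trial curves which is distributed according to one of these averages at each value of $\phi$.

Let $(s,\theta)$ be geodesic polar coordinates about $p=(1,0)$ for the hyperbolic metric $|dy|^2/x^2$. With $a=\cosh s$ and $b=\sinh s$,
\[
x=\frac1{a-b\cos\theta},\qquad z=bx\sin\theta,\qquad \frac{|dy|^2}{x^2}=(ds)^2+b^2d\theta^2 .
\]
The circle $\mathcal C_s$ of radius $s$ is the Euclidean circle $y=(a+b\cos\vartheta,\,b\sin\vartheta)$, and on it $d\vartheta=x\,d\theta$. Define a new angle and an average by
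\[
M=\theta-\tanh s\,\sin\theta,\qquad
\av f=\frac1{2\pi}\int_{\mathcal C_s}f\,dM,\qquad
dM=\frac{d\theta}{ax}=\frac{d\vartheta}{ax^2}\ \text{ on }\mathcal C_s .
\]
We claim that
\begin{equation}
Lf\le0\ \text{ inside }\mathcal C_s\quad\Longrightarrow\quad \av f\le f(p).
\label{mv}
\end{equation}
Indeed, $(x^2\Delta-2)(f/x)=xLf$. So the $\theta$-mean $m(s)$ of $f/x$ obeys $m''+(a/b)m'-2m\le0$, which is the same as $(a^2b\,(m/a)')'\le0$. Hence $\av f=m/a$ is non-increasing in $s$. Applying (\ref{mv}) to $\pm h$ gives $\av h=h_p$, where $h_p=h(\phi,p)$.

Regard $y$ as a smooth function of $(s,M)$. At fixed $M$ one has $b\,\partial_s\theta=z/a$, and $|z|\le b$. Therefore
\begin{equation}
\partial_My=abx^2(-\sin\vartheta,\cos\vartheta),\qquad
\av{|\partial_sy|^2}\le2\av{x^2}=2/a .
\label{dy}
\end{equation}
Given a smooth function $\nu(\phi,s)$, put
\begin{equation}
\begin{gathered}
\Omega=\nu+\int_0^M(h-h_p)\,dM,\qquad v=\Omega\,\partial_My,\\
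E=\av{\tfrac12|v|^2+A\cdot v+\tfrac12\Phi},\qquad V=\av{|v+A|^2}^{1/2}.
\end{gathered}
\label{EV}
\end{equation}
The function $\Omega$ is periodic in $M$ because $\av h=h_p$.

\begin{lemma}\label{L2}
Let $Lh=0$, let $\phi$ range over $\mathbb R$, and let $\phi_1<\phi_2$. Suppose that for every constant $K$ we have $E+KV\to-\infty$ as $s\to\infty$, uniformly on $[\phi_1,\phi_2]$. Then every event $e$ with $\phi<\phi_1$ is joined to every event $e'$ with $\phi>\phi_2$ by a future time-like curve.
\end{lemma}

\begin{proof}
By (\ref{time}), any path $y(\phi)$ lifts to a time-like curve on solving
\begin{equation}
t'=-ht+\mathcal L+1 .
\label{lift}
\end{equation}
Use one such lift to go from $e$ to an event with $\phi=\phi_1$ and $y=p$. Let $t_1$ be its $t$-coordinate.

Choose a smooth $\sigma:[\phi_1,\phi_2]\to[0,1]$ which vanishes near both ends and equals $1$ on a subinterval $J$. The increasing function $G(s)=\int_0^s(\cosh\tau)^{-1/2}d\tau$ is bounded. For $n\ge1$ define $s(\phi)$ by $G(s(\phi))=G(n)\sigma(\phi)$. Then $s=0$ at both ends, $s=n$ on $J$, and $|s'|\le C\sqrt a$ with $C$ independent of $n$.

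The equation $M'=\Omega(\phi,s(\phi),M)$ generates diffeomorphisms of the circle. Each of its solutions gives a path $y(s(\phi),M(\phi))$ from $p$ to $p$, with velocity $y'=v+s'\partial_sy$. Lift all these paths by (\ref{lift}), starting from $t_1$. The resulting function $T(\phi,M)$ obeys
\[
\partial_\phi T+\Omega\,\partial_MT=-hT+\mathcal L+1 .
\]
Average over $M$ and integrate by parts, using $\partial_M\Omega=h-h_p$. By (\ref{dy}) and the Cauchy--Schwarz inequality,
\[
\av T'+h_p\av T=\av{\mathcal L}+1\le E+CV+C .
\]
The right-hand side is bounded above independently of $n$, and tends to $-\infty$ uniformly on $J$ as $n\to\infty$. Since $h_p$ does not depend on $n$, we get $\av T(\phi_2)\to-\infty$. So some of the lifts return to $y=p$ at $\phi_2$ with arbitrarily negative $t$.

Continue by lifting a fixed path that ends at the $(\phi,y)$-coordinates of $e'$. The final value of $t$ is a strictly increasing affine function of the initial one, so it can be made smaller than $t(e')$. A future null segment along $k$ then reaches $e'$. A time-like curve followed by a causal curve can be deformed into a time-like curve with the same ends.
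\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose an interval $[\phi_1,\phi_2]$ strictly between $\phi(e)$ and $\phi(e')$ on which $c\neq0$. Inside $\mathcal C_s$ we have $|y|\le2a$, so (\ref{est}) gives $N\le c^2x^4+Ca(x^2+1)$. Since $Lx^j=j(j-3)x^{j-2}$, the NEC (\ref{nec}) allows us to apply (\ref{mv}) to
\[
f=\Phi-\tfrac1{18}c^2x^6-Ca\big(\tfrac14x^4-\tfrac12x^2\big).
\]
Integration in $\vartheta$ gives
\begin{align*}
\av{x^4}&=(a^2+\tfrac12b^2)/a=\tfrac32a+O(1),\\
\av{x^5\cos\vartheta}&=(\tfrac32a^2b+\tfrac38b^3)/a=\tfrac{15}8a^2+O(1),\\
\av{x^6}&=(a^4+3a^2b^2+\tfrac38b^4)/a=\tfrac{35}8a^3+O(a).
\end{align*}
Hence $\av\Phi\le\frac{35}{144}c^2a^3+Ca^2$.

Take $\nu=-5c/(12a)$ and write $v=v_0+v_1$, where
\[
v_0=\nu\,\partial_My=-\tfrac5{12}\,c\,b\,x^2(-\sin\vartheta,\cos\vartheta).
\]
The three moments give
\begin{align*}
\av{\tfrac12|v_0|^2+A_0\cdot v_0+\tfrac12\Phi}
&\le\Big(\frac{25}{192}-\frac{25}{96}+\frac{35}{288}\Big)c^2a^3+Ca^2\\
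&=-\frac5{576}\,c^2a^3+Ca^2 ,
\end{align*}
and also $\av{|v_0|^2+|A_0|^2}\le Ca^3$.

For $|\vartheta|\le\pi$ the coordinate $x$ decreases with $|\vartheta|$, so $|M|\le\pi/(ax^2)$. By (\ref{est}) and (\ref{dy}),
\[
|v_1|\le Ca^\gamma|M|\,abx^2\le Ca^{1+\gamma},\qquad |A-A_0|\le Ca^{1+\gamma}.
\]
The Cauchy--Schwarz inequality now yields
\[
E\le-\tfrac5{576}c^2a^3+Ca^{5/2+\gamma},\qquad V\le Ca^{3/2}.
\]
As $\gamma<1/2$, Lemma \ref{L2} applies. In the periodic case, lift two given events to events separated by more than one period.
\end{proof}

For a non-zero field $f\partial_t$, the Killing equation reduces to
\begin{equation}
df=-hf\,d\phi .
\label{kill}
\end{equation}
It is solvable near every event exactly when $h$ is independent of $y$. In that case $\Psi_3\propto c$ by Lemma \ref{L1} and (\ref{psi}), and Theorem \ref{T1} gives the following.

\begin{corollary}
Let (\ref{g}) obey the NEC and admit a non-zero Killing vector along $k$ near every event. If it is of type III at one event, then it is totally vicious. In particular, the spacetime (\ref{H}) has a CTC through every event and has no chronology horizon.
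\end{corollary}

Removing the identification of $\phi$ leaves a causal defect. If $c(\phi_*)\ne0$, all events with $\phi=\phi_*$ have the same chronological future $\{\phi>\phi_*\}$ and the same chronological past $\{\phi<\phi_*\}$. The covering spacetime is thus neither future nor past distinguishing.

We next decide when CTCs do appear only after an initial stage. Call (\ref{g}) a \emph{time machine} if it contains a CTC, but on each line of constant $(\phi,y)$ the events with sufficiently negative $t$ lie on no CTC. This does not assert that initial data force the CTCs to form. We use the test of Ori \cite{Ori}, with
\begin{equation}
g^{tt}=\alpha^2x^2\big(|A|^2-\Phi+2ht\big).
\label{gtt}
\end{equation}
Suppose $g^{tt}<0$ on all of $\{t\le t_0\}$. Then $t$ increases strictly along future causal curves there. The hypersurface $t=t_0$ is therefore space-like and acausal, and no closed causal curve meets $\{t\le t_0\}$.

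\begin{theorem}\label{T2}
Let $h$ and $A$ be a $\phi$-independent solution of (\ref{con}) with $|h|\le C(1+|y|)^\gamma$ for some $0\le\gamma<1/2$, and let $c=\lim_{x\to\infty}B/x^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some $\Phi$ makes (\ref{g}) a time machine obeying the NEC.
\item[(ii)] $h>0$ everywhere and $c=0$.
\item[(iii)] Some $\phi$-independent $\Phi$ makes (\ref{g}) a vacuum time machine for which, in a suitable gauge, $g^{tt}<0$ on $\{t\le0\}$.
\end{enumerate}
If these hold and $h$ is not constant, the metrics in (i) and (iii) are of type III except at a discrete set of values of $y$.
\end{theorem}

\begin{proof}
Use the gauge of Lemma \ref{L1}. Clearly (iii) implies (i).

Assume (i). Theorem \ref{T1} gives $c=0$. If $h(y)<0$, the $\phi$-circles at $y$ are time-like for all sufficiently negative $t$. So $h\ge0$, and the strong maximum principle for $L$ gives $h>0$ or $h\equiv0$. If $h\equiv0$, translations in $t$ are isometries and move any CTC arbitrarily far to the past. This proves (ii).

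Assume (ii), and put $\xi=|y|$ and $u=x/\xi\in(0,1]$. By (\ref{est}), $|N|\le C(1+\xi^{2\gamma})$ and $|A|^2\le Cx^2(1+\xi^{2\gamma})$. For real $j$,
\begin{equation}
L(x^2\xi^j)=\big[j(j+2)u^2-2\big]\xi^j,\qquad L(x^3\xi^j)=j(j+4)\,u^3\xi^{j+1}.
\label{pow}
\end{equation}
Hence the positive function $W=x^2+x^2\xi^{2\gamma}+x^3\xi^{2\gamma-1}/(1-2\gamma)$ satisfies
\[
LW\le-2+(3u^2-2-3u^3)\,\xi^{2\gamma}\le-1-\xi^{2\gamma}.
\]
Solve $L\Phi_n=N$ inside $\mathcal C_n$ with zero boundary values. The maximum principle gives $|\Phi_n|\le CW$ uniformly in $n$. By interior Schauder estimates \cite{GT}, a subsequence converges to a smooth solution $\Phi_\infty$ on the half-plane, and
\[
|\Phi_\infty|+|A|^2\le C(1+\xi^{2+2\gamma}).
\]
Now put
\[
P(x,z)=\int_{\mathbb R}\frac{x^3\,|z'|^{2+2\gamma}}{(x^2+(z-z')^2)^2}\,dz'
=\int_{\mathbb R}\frac{|z+\tau x|^{2+2\gamma}}{(1+\tau^2)^2}\,d\tau .
\]
The integrals converge because $\gamma<1/2$. The first form and (\ref{pow}) with $j=-4$ give $LP=0$. The second form is continuous on $\mathbb R^2$, homogeneous of degree $2+2\gamma$, and positive away from the origin. So $P\ge\xi^{2+2\gamma}/C$.

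For large $K$, the function $\Phi=\Phi_\infty+K(1+P)$ therefore solves $L\Phi=N$ and exceeds $|A|^2$ everywhere. By (\ref{gtt}), $g^{tt}<0$ for $t\le0$. The $\phi$-circles are time-like for $t>\Phi/(2h)$. This proves (iii).

Finally, if $h$ is not constant, then $q$ is not constant. Its growth is sublinear, so it is not affine. The holomorphic function $q_{xx}-iq_{xz}$ then has isolated zeros, and (\ref{psi}) gives the Petrov type.
\end{proof}

Any bounded non-constant harmonic function $q_1$ thus gives vacuum type III time machines, through $q=\frac12+\varepsilon q_1$ with $\varepsilon\neq0$ small. One case is elementary. Take $c=0$ and $q=\frac12+\varepsilon e^{-x}\cos z$, with $0<\varepsilon<\frac12$. Then (\ref{N0}) gives $N=-4\varepsilon^2x^3e^{-2x}$. The function $\Phi=-\varepsilon^2(x^3+2x^2+2x+1)e^{-2x}$ has $\Phi_x=\varepsilon^2x^2(2x+1)e^{-2x}$, so $L\Phi=N$. We obtain
\begin{align}
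ds^2=\frac1{\alpha^2x^2}\Big\{&dx^2+dz^2-2\,dt\,d\phi+2\varepsilon x^2e^{-x}(\cos z\,dx+\sin z\,dz)\,d\phi\nonumber\\
&-t\,\big[1+2\varepsilon(1+x)e^{-x}\cos z\big]\,d\phi^2\nonumber\\
&-\varepsilon^2(x^3+2x^2+2x+1)\,e^{-2x}\,d\phi^2\Big\}.
\label{ex}
\end{align}
This metric satisfies $R_{\mu\nu}=-3\alpha^2g_{\mu\nu}$. It is of type III at every event, since $|q_{xx}+iq_{xz}|=\varepsilon e^{-x}$. We have $-\varepsilon^2<\Phi<0$, $|A|^2<\varepsilon^2$ and $2h\ge1-2\varepsilon$. So every event with $t\ge0$ lies on a CTC. By (\ref{gtt}), no CTC meets $t\le-2\varepsilon^2/(1-2\varepsilon)$, and the level sets of $t$ in that region are space-like for all $x$ and $z$.

The exponent in Theorem \ref{T2} cannot be raised.

\begin{theorem}\label{T3}
Take $c=0$ and $q=\mathrm{Re}\,(x+iz)^{1/2}$ in (\ref{nf}). Then $0<h\le|y|^{1/2}$ and $B/x^2\to0$ as $x\to\infty$, but every $\Phi$ obeying the NEC gives a totally vicious spacetime.
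\end{theorem}

\begin{proof}
Write $x+iz=\xi e^{i\chi}$ with $|\chi|<\pi/2$. Then
\[
h=\xi^{1/2}\cos\tfrac\chi2\,\big(1-\tfrac12\cos\chi\big)>0,\qquad
\frac{2h^2}{\xi}=1-\tfrac34\cos^2\chi+\tfrac14\cos^3\chi\le1 .
\]
Also $|\nabla q|^2=1/(4\xi)$. This gives $|B|\le x^{1/2}$, $|A|^2\le x^3/4$ and $N=-x^4/(2\xi^3)$. Since $\av{x^3}=1$, we have $\av{|A|^2}\le1/4$.

To bound $\av\Phi$, put $\ell=16/(45\pi)$ and choose $f(\chi)$ with
\[
\cos^4\chi\;f'(\chi)=\int_0^\chi\cos^4\tau\,\big(4\ell-\tfrac12\cos\tau\big)\,d\tau .
\]
For this $\ell$ the integral vanishes at $\chi=\pm\pi/2$, and it does so to fifth order. So $f$ is bounded. From
\[
L(x^3\psi)=x^3\Big[\psi_{\xi\xi}+\frac5\xi\psi_\xi+\frac{\psi_{\chi\chi}-4\tan\chi\;\psi_\chi}{\xi^2}\Big]
\]
we see that $\Phi_*=x^3(f-\ell\log\xi)$ solves $L\Phi_*=N$. Convexity of $x\log x$ gives
\[
\av{x^3\log\xi}\ge\frac1{2\pi a}\int_0^{2\pi}x\log x\,d\vartheta\ge\log a .
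\]
Applying (\ref{mv}) to $\Phi-\Phi_*$, we obtain
\begin{equation}
\av\Phi\le-\frac{16}{45\pi}\,s+C .
\label{s1}
\end{equation}

Now take $\nu=0$ in (\ref{EV}), so that $\Omega$ is odd in $\theta$, and let $s\ge1$. Put $\delta=1-\tanh s$ and
\[
\kappa=\frac{dM}{d\theta}=\frac1{ax}=\delta+(1-\delta)(1-\cos\theta)\le\delta+\tfrac12\theta^2 .
\]
On $\mathcal C_s$ we have $1+\xi^2=2ax=2/\kappa$. With $h\le(\xi/2)^{1/2}$ this gives $h\kappa\le2^{-1/4}\kappa^{3/4}$. For $0\le\theta\le\pi$, therefore,
\[
|\Omega|\le\int_0^\theta(h+h_p)\,\kappa\,d\theta\le\tfrac15\theta^{5/2}+C(\delta^{3/4}\theta+\theta^3).
\]
By (\ref{dy}), $|v|\le|\Omega|\kappa^{-2}$, so $\av{|v|^2}\le\pi^{-1}\int_0^\pi\Omega^2\kappa^{-3}d\theta$. The range $\theta\le\sqrt\delta$ contributes at most a constant, since $\kappa\ge\delta$. For $\theta\ge\sqrt\delta$ we have $\kappa^{-3}\le8\theta^{-6}(1+C\theta^2)$, and hence
\[
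\Omega^2\kappa^{-3}\le\frac8{25\,\theta}\big(1+C\delta^{3/4}\theta^{-3/2}+C\theta^{1/2}\big).
\]
As $\log(1/\sqrt\delta)=s+O(1)$, it follows that
\begin{equation}
\av{|v|^2}\le\frac8{25\pi}\,s+C .
\label{s2}
\end{equation}
Equations (\ref{s1}) and (\ref{s2}) give $E\le-4s/(225\pi)+C\sqrt s$ and $V\le C\sqrt s$. Lemma \ref{L2} thus applies on every compact $\phi$-interval.
\end{proof}

Finally, we return to the equivalence discussed in \cite{Com}. The metric of Ref.~\cite{FA} is
\begin{equation}
ds^2=4r^2dr^2+e^{2\alpha r^2}(dz^2-t\,d\phi^2-2\,dt\,d\phi)+4\beta zr\,e^{-\alpha r^2}dr\,d\phi .
\label{A}
\end{equation}
We take $\alpha>0$, $\beta\neq0$ and $r>0$, since it degenerates at $r=0$.

\begin{theorem}\label{T4}
Two spacetimes (\ref{H}) are isometric if and only if they have the same $\alpha$ and the same period $\phi_0$. The spacetime (\ref{A}) is isometric to a proper open subset of (\ref{H}) with the same $\alpha$ and $\phi_0$. It is not isometric to any spacetime (\ref{H}).
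\end{theorem}

\begin{proof}
In the form (\ref{Hx}), the substitution
\[
(x,z,t)\to(\mu x,\,\pm\mu z,\,\mu^2t),\qquad \mu>0,
\]
changes only $c$, which becomes $\pm\mu^2c$. All non-zero values of $\beta$ are therefore equivalent.

Conversely, the scalar curvature $R=-12\alpha^2$ determines $\alpha$. Since $\rho>0$, the Ricci tensor determines the direction of $k$. By (\ref{kill}), the Killing fields in this direction on the universal cover are the constant multiples of $e^{-\phi/2}\partial_t$. The two generators of the deck group $\mathbb Z$ multiply them by $e^{\pm\phi_0/2}$. An isometry lifts to the covers and conjugates the deck groups, so it preserves $\phi_0$.

The substitution $x=e^{-\alpha r^2}/\alpha$, which appears in the arXiv version of \cite{FA}, takes (\ref{A}) to (\ref{Hx}) with $c=\alpha^2\beta$. Its image is only the strip $0<x<1/\alpha$. Put $K=|c|/(3\alpha^3)$ and make the gauge change
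\[
\lambda=-\tfrac13cx^3z-K\sqrt{1+z^2}-5K^2 .
\]
The new coefficients are
\[
A=\Big(0,\ \tfrac13cx^3+\frac{Kz}{\sqrt{1+z^2}}\Big),\qquad
\Phi=\tfrac13cx^3z+K\sqrt{1+z^2}+5K^2 .
\]
On the strip, $|A|^2\le4K^2<\Phi$. By (\ref{gtt}), no CTC of (\ref{A}) meets the region where the new $t$ is non-positive. So (\ref{A}) is not totally vicious, whereas (\ref{H}) is.
\end{proof}

Thus the two metrics agree locally, as found in \cite{Com}, but the two spacetimes differ globally. The CTC-free region of (\ref{A}) is lost when that metric is continued through $r=0$ to the whole half-plane, and no choice of $\Phi$ compatible with the NEC restores it. On the whole half-plane, a type III time machine of the form (\ref{g}) obeying the NEC needs a Misner coefficient that varies across the wave surface, as in (\ref{ex}). Theorem \ref{T2} decides the question for all axially symmetric data with growth exponent below $1/2$. Theorem \ref{T3} shows that faster growth requires a different criterion, which we have not determined.

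\end{document}
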